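\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title[Inertial Kuramoto model with frustration]{Global synchronization theory for the inertial Kuramoto model with frustration}
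\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a universal constant, when globally coupled Kuramoto oscillators with inertia $m$, coupling strength $\kappa$ and phase lag $|\alpha|<\pi/2$ synchronize from almost every initial state. If $m\kappa\sin^2\alpha\le 1/17$, then for every number of oscillators and all sufficiently close natural frequencies, almost every solution converges to one phase-locked state. If $m\kappa\sin^2\alpha>4$, this fails for all large ensembles. For identical frequencies, we classify the limiting behavior of all solutions in the first regime. The proof rests on new Lyapunov functionals: a corrected energy that works at arbitrarily large inertia, and an extension of the Watanabe--Strogatz potential to the range $m\kappa\le 1/4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

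\subsection{Formulation of the model and earlier work}
Consider $N\ge2$ oscillators, indexed by $[N]\coloneqq\{1,\dots,N\}$, with phases $\theta_i(t)\in\bbr$ and frequencies $\omega_i=\dot\theta_i$. The \emph{inertial Kuramoto model with frustration} is the Cauchy problem
\begin{equation}\label{A-1}
\begin{cases}
\displaystyle m\ddot\theta_i+\dot\theta_i=\nu_i+\frac{\kappa}{N}\sum_{j=1}^N\sin(\theta_j-\theta_i-\alpha),\quad t>0,\\
(\theta_i,\dot\theta_i)\big|_{t=0}=(\theta_i^0,\omega_i^0),\quad i\in[N].
\end{cases}
\end{equation}
Here $m>0$ is the inertia, $\kappa>0$ is the coupling strength, $\nu_i\in\bbr$ is a natural frequency, and $\alpha$ is the frustration, or phase lag, of Sakaguchi and Kuramoto \cite{S-K}. When \eqref{A-1} is read as the swing equation of a power network, $\alpha$ accounts for line losses \cite{D-B,Hel}. Unless stated otherwise we take $|\alpha|<\pi/2$, the range in which the in-phase state of identical oscillators is linearly stable. Solutions exist for all $t\in\bbr$ and are real analytic. Their coherence is measured by the order parameter
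\[
R\coloneqq\Big|\frac1N\sum_{j=1}^Ne^{\ii\theta_j}\Big|.
\]

The complete synchronization problem asks whether generic solutions of \eqref{A-1} phase-lock when the natural frequencies are close to each other compared with $\kappa$. Results for generic data rely on one of two special structures.

If $\alpha=0$, the force is a gradient. For $m=0$, Ha and Ryoo \cite{H-R} proved phase-locking from generic data at large coupling. Cho, Dong, Ha and Ryoo \cite{CDHR1,CDHR2} extended this to inertial oscillators, provided that $m\kappa$ and the normalized spread of the initial velocities are small in terms of the initial phases. They conjecture that almost every solution locks, with order parameter close to $1$, without these restrictions \cite[Conjectures 1.1 and 1.2]{CDHR2}. They also explain why comparison with the first-order model is tied to small inertia, and they propose Lyapunov functionals as the way forward \cite[Section 6]{CDHR2}.

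If $m=0$ and the frequencies are identical, the oscillators move by a common M\"obius transformation. Watanabe and Strogatz \cite{W-S} found the resulting constants of motion, together with a potential whose derivative is proportional to $R^2\cos\alpha$. This gives synchronization from generic data for every $|\alpha|<\pi/2$; see also \cite{C-E-M,H-K-Z,H-K-P-R}.

When inertia and frustration are both present, both structures are lost. The energy is no longer monotone, and lossy swing equations need not admit an energy function at all \cite{Ch}. The rigorous synchronization results known to us for this case \cite{D-B,H-K-L,Z-Z1,Z-Z2} restrict the initial phases, typically to an arc of length less than $\pi$. Some restriction on the parameters or the data is necessary. Even for identical oscillators, the stable in-phase state can coexist with solitary states, chimeras and frequency clusters \cite{A-B,Hel,Jar,Mun,S-T-K}. Bifurcation analysis locates particular attractors of this kind, but it does not exclude others. This leads to the following question.

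\begin{question}\label{Q1}
For which values of $m\kappa$ and $\alpha$ do identical or nearly identical oscillators synchronize from almost every initial state, whatever their number?
\end{question}

\subsection{Showcase of the main results}
Our main theorem answers Question \ref{Q1} up to a universal constant. The deciding quantity is $m\kappa\sin^2\alpha$. We write $\cV=(\nu_1,\dots,\nu_N)$, and denote the mean, variance and diameter of $\cV$ by $\nu_c$, $\Var(\cV)$ and $\cD(\cV)$.

\begin{theorem}\label{T1}
Let $m,\kappa>0$ and $|\alpha|<\pi/2$. The following assertions hold.
\begin{enumerate}
\item (Almost global phase-locking) Suppose that
\begin{equation}\label{A-2}
m\kappa\sin^2\alpha\le\frac1{17}.
\end{equation}
For every $N\ge2$ there is $\delta=\delta(N,m\kappa,\alpha)>0$ with the following property. If $\cD(\cV)<\delta\kappa$, then there are $\theta_1^\infty,\dots,\theta_N^\infty,\omega^\infty\in\bbr$ such that, for Lebesgue almost every initial datum in $\bbr^{2N}$,
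\[
\theta_i(t)-\theta_j(t)\to\theta_i^\infty-\theta_j^\infty \pmod{2\pi},\qquad \dot\theta_i(t)\to\omega^\infty,\qquad i,j\in[N],
\]
exponentially fast. The limiting order parameter and frequency are
\begin{equation}\label{A-3}
R^\infty=1-\frac{\Var(\cV)}{2\kappa^2\cos^2\alpha}+O_{N,\alpha}\Big(\frac{\cD(\cV)^3}{\kappa^3}\Big),\qquad
\omega^\infty=\nu_c-\kappa(R^\infty)^2\sin\alpha.
\end{equation}
\item (Sharpness) Suppose that $m\kappa\sin^2\alpha>4$. For every sufficiently large $N$ there is $\delta>0$ such that, if $\cD(\cV)<\delta\kappa$, then $|\theta_N(t)-\theta_1(t)|\to\infty$ for a nonempty open set of initial data.
\end{enumerate}
\end{theorem}

Condition \eqref{A-2} does not involve $N$ or the initial data. It allows arbitrarily large inertia, and it allows lags arbitrarily close to $\pm\pi/2$. Assertion (1) is the main contribution. The attractor in assertion (2) is the familiar solitary state \cite{Jar,Mun}, and we include a short proof to show that the form of \eqref{A-2} cannot be improved.

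For $\alpha=0$, condition \eqref{A-2} is void, and \eqref{A-3} is the asymptotic formula predicted in \cite[Conjecture 1.2]{CDHR2}. However, our $\delta$ comes from a compactness argument and depends on $N$ and $m\kappa$. We claim no uniformity in these parameters.

We will prove assertion (1) under either of two frameworks:
\[
(\mathcal F_1):\ \ m\kappa\le\frac14,\qquad\qquad
(\mathcal F_2):\ \ 4\sin^2\alpha+4(m\kappa\sin^2\alpha)^2<1.
\]
Condition \eqref{A-2} implies one of them. Indeed, if \eqref{A-2} holds and $m\kappa>1/4$, then the left-hand side of $(\mathcal F_2)$ is less than $\frac{16}{17}+\frac4{289}<1$. For identical oscillators, we can describe all solutions.

\begin{theorem}\label{T2}
Suppose that $\nu_1=\dots=\nu_N$, $|\alpha|<\pi/2$, and $(\mathcal F_1)$ or $(\mathcal F_2)$ holds. Then every solution to \eqref{A-1} satisfies $\dot\theta_i(t)-\dot\theta_j(t)\to0$ for all $i,j$, and exactly one of the following occurs.
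\begin{enumerate}
\item (Phase synchronization) $\theta_i(t)-\theta_j(t)\to0 \pmod{2\pi}$ for all $i,j$.
\item (Two clusters) Modulo rotations, the solution converges to one of finitely many phase-locked states consisting of two clusters of unequal sizes.
\item (Incoherence) $R(t)\to0$.
\end{enumerate}
The initial data leading to (2) or (3) form a Lebesgue null set.
\end{theorem}

Thus, in this parameter range there are no solitary states, frequency clusters or chaotic invariant sets, not even unstable ones.

The two frameworks call for different ideas. Under $(\mathcal F_2)$, we identify the work done by the frustration as a signed area, and absorb it in a corrected energy with constants independent of $N$. Under $(\mathcal F_1)$, we show that inertia modifies the Watanabe--Strogatz law for the distance between two oscillators by a term of one sign. We assemble these distances into a Lyapunov functional through the capacity used in matrix scaling \cite{L-S-W,Gu}. This produces a majority cluster, and a second functional controls the remaining oscillators. The same law shows that at $|\alpha|=\pi/2$, where the first-order model is completely integrable, arbitrarily small inertia destroys all periodic motion of the phase differences (Proposition \ref{P-border}).

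The paper proceeds as follows. Section \ref{sec:2} sets up the reduced flow and lists its equilibria. Sections \ref{sec:3} and \ref{sec:4} construct the Lyapunov functionals for $(\mathcal F_2)$ and $(\mathcal F_1)$, respectively. Section \ref{sec:5} shows that almost no solution stays near incoherence. Section \ref{sec:6} proves the two theorems, and Section \ref{sec:7} records what is left open. Appendix \ref{app} proves two general facts on chain transitive sets.

\subsection{Gallery of notation}
We write $\Theta=(\theta_i)$, $\Omega=(\omega_i)$, $\mathbf 1=(1,\dots,1)$ and $\bbt=\bbr/2\pi\mathbb Z$. For $X=(x_i)\in\mathbb C^N$, we set
\[
\av{X}\coloneqq\frac1N\sum_{i=1}^Nx_i,\qquad \|X\|^2\coloneqq\av{|X|^2},\qquad \cD(X)\coloneqq\max_{i,j}|x_i-x_j|,
\]
and $\Var(X)\coloneqq\|X-\av X\mathbf 1\|^2$. Products of vectors are taken componentwise, so that $\av{XY}$ is the normalized inner product on $\bbr^N$. A \emph{cluster} of a configuration is a maximal set of indices whose phases agree modulo $2\pi$. A \emph{majority cluster} is a cluster with more than $N/2$ elements.

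\section{Preliminaries}\label{sec:2}
In this section, we remove the symmetries of \eqref{A-1}, find the equilibria, and recall the dynamical notion through which our Lyapunov functionals will be used.

\subsection{The reduced flow}
Rescaling time by $\kappa$ replaces $(m,\kappa,\cV)$ by $(m\kappa,1,\cV/\kappa)$, and subtracting $\nu_ct$ from all phases replaces $\nu_c$ by $0$. From now on we therefore assume
\[
\kappa=1,\qquad \nu_c=0.
\]
The reflection $(\Theta,\cV,\alpha)\mapsto(-\Theta,-\cV,-\alpha)$ is also a symmetry. We set
\[
z_i\coloneqq e^{\ii\theta_i},\qquad Z\coloneqq\av z,\qquad W_i=q_i+\ii r_i\coloneqq e^{\ii\alpha}z_i\overline Z,
\]
with $q_i,r_i$ real. Then
\begin{equation}\label{B-1}
|W_i|=R,\qquad \av q=R^2\cos\alpha,\qquad \av r=R^2\sin\alpha,
\end{equation}
and \eqref{A-1} reads $m\ddot\theta_i+\dot\theta_i=\nu_i-r_i$. The Jacobian $J$ of the force $\Theta\mapsto-r$ satisfies
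\begin{equation}\label{B-2}
(J\xi)_i=\frac1N\sum_{j=1}^N\cos(\theta_i-\theta_j+\alpha)\xi_j-q_i\xi_i,\qquad \tr J=(1-NR^2)\cos\alpha.
\end{equation}
Next, we introduce the mean frequency, the relative frequencies and the relative forces:
\[
\omega_c\coloneqq\av\Omega,\qquad w_i\coloneqq\omega_i-\omega_c,\qquad f_i\coloneqq\av r-r_i.
\]
They satisfy $\av w=\av f=0$ and
\begin{equation}\label{B-3}
m\dot\omega_c+\omega_c=-R^2\sin\alpha,\qquad m\dot w+w=\cV+f.
\end{equation}
Hence the phases modulo rotations, together with $w$, define a flow $\Phi_t$ on
\[
\cX\coloneqq(\bbt^N/\bbt)\times\mathbf 1^\perp .
\]
Its equilibria are the phase-locked states. Since $|f_i|\le2$, every forward orbit is bounded. If $\cD(\cV)\le1$, then all $\omega$-limit sets lie in the compact set $\{\max_i|w_i|\le3\}$. By Fubini's theorem, a null set in $\cX$ corresponds to a null set of initial data in $\bbr^{2N}$.

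\subsection{Equilibria for identical frequencies}
\begin{lemma}\label{L-eq}
Let $\cV=0$. The equilibria of $\Phi$ are the points of
\[
\cE_0\coloneqq\{R=0,\ w=0\},
\]
together with one point $E_\cA$ for each $\cA\subset[N]$ with $|\cA|>N/2$. The clusters of $E_\cA$ are $\cA$ and, if it is nonempty, $[N]\setminus\cA$. Every $E_\cA$ is hyperbolic, and it is a sink if and only if $\cA=[N]$.
\end{lemma}
\begin{proof}
A point is an equilibrium if and only if $w=0$ and $r_i=R^2\sin\alpha$ for all $i$. If $R>0$, then $q_i=\pm Q$ with $Q\coloneqq R(1-R^2\sin^2\alpha)^{1/2}>0$. Put $\cA=\{i:q_i=Q\}$ and $s=2|\cA|/N-1$. By \eqref{B-1} we have $sQ=R^2\cos\alpha$, that is,
\[
s>0,\qquad R^2=\frac{s^2}{\cos^2\alpha+s^2\sin^2\alpha}.
\]
So $\cA$ determines $W$, and hence the phases up to a rotation. Conversely, for any $\cA$ with $s>0$, these formulas define numbers $W_i$ satisfying \eqref{B-1}, and $z_i=W_i/R$ gives an equilibrium.

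By \eqref{B-2}, a vector with zero sum supported on one cluster is an eigenvector of $J$, with eigenvalue $-q_i$ for $i$ in that cluster. Also $J\mathbf 1=0$. At $E_{[N]}$, the only eigenvalue of $J$ on $\bbr^N/\bbr\mathbf 1$ is therefore $-\cos\alpha$. At any other $E_\cA$, we obtain $-Q$ with multiplicity $|\cA|-1$ and $Q$ with multiplicity $N-|\cA|-1$. These add up to $-NsQ=-NR^2\cos\alpha$, so the trace formula shows that the remaining eigenvalue is $\cos\alpha>0$. Each eigenvalue $\mu$ contributes the two roots of $m\lambda^2+\lambda=\mu$ to the spectrum of the linearized flow. Both have negative real part if $\mu<0$, and they are real with opposite signs if $\mu>0$.
\end{proof}

\subsection{Chain transitive sets}
\begin{definition}
A nonempty compact invariant set $\Lambda\subset\cX$ is \emph{chain transitive} if, for all $x,y\in\Lambda$ and $\varepsilon,T>0$, there are points $x=x_0,x_1,\dots,x_n=y$ in $\Lambda$, with $n\ge1$, and times $t_k\ge T$ such that
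\[
\operatorname{dist}(\Phi_{t_k}x_k,x_{k+1})<\varepsilon,\qquad 0\le k<n.
\]
We call such a sequence an $(\varepsilon,T)$-chain.
\end{definition}
It is classical that chain transitive sets are connected, and that the $\omega$-limit set of a precompact forward orbit is chain transitive; see \cite{Co} and \cite[Section 5]{Be}. We also need two standard facts \cite{Be,H-S-Z}, whose short proofs are recalled in Appendix \ref{app}.

\begin{lemma}\label{L-chain}
The following assertions hold.
\begin{enumerate}
\item Let $\Lambda$ be chain transitive, and let $V:\Lambda\to\bbr$ be continuous and nonincreasing along orbits. If $V$ takes only finitely many values on $\{x\in\Lambda:V(\Phi_1x)=V(x)\}$, then $V$ is constant on $\Lambda$.
\item Let $\cV^n\to0$, and let $\Lambda_n$ be chain transitive for the flow with frequencies $\cV^n$. If $\Lambda_n$ converges to a compact set $\Lambda$ in the Hausdorff distance, then $\Lambda$ is chain transitive for the flow with $\cV=0$.
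\end{enumerate}
\end{lemma}

\section{A corrected energy for large inertia}\label{sec:3}
In this section, we take $\cV=0$ and treat framework $(\mathcal F_2)$. The power $\av{wf}$ is not a total derivative when $\alpha\ne0$. The next lemma shows that it differs from one by a term that is bilinear in the forces and the velocities.

\begin{lemma}\label{L-area}
Set $U\coloneqq\frac12R^2\cos\alpha-\av{qf}\sin\alpha$. Along every solution,
\begin{equation}\label{C-1}
\av{wf}=\dot U+2\av{f\dot q}\sin\alpha,\qquad \|\dot q\|^2+\|\dot r\|^2\le\|w\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $Y=\av{wz}$. Since $\dot z_i=\ii(w_i+\omega_c)z_i$ and $\dot Z=\ii(Y+\omega_cZ)$, we have
\begin{equation}\label{C-2}
\dot W_i=\ii e^{\ii\alpha}z_i(w_i\overline Z-\overline Y),\qquad \frac d{dt}R^2=-2\im(\overline ZY).
\end{equation}
Using $\av w=0$, we obtain
\[
\av{q\dot r-r\dot q}=\im\av{\overline W\dot W}=-\re(\overline ZY).
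\]
Therefore
\[
\av{wf}=-\av{wr}=-\im(e^{\ii\alpha}\overline ZY)=\frac{\cos\alpha}2\frac d{dt}R^2+\av{q\dot r-r\dot q}\sin\alpha .
\]
The last average is twice the mean rate at which the points $W_i$ sweep out area. We substitute $r_i=R^2\sin\alpha-f_i$ in it. The terms containing $R^2$ cancel because $\av q=R^2\cos\alpha$, and we are left with
\[
\av{q\dot r-r\dot q}=\av{f\dot q}-\av{q\dot f}=2\av{f\dot q}-\frac d{dt}\av{qf}.
\]
This proves the identity in \eqref{C-1}. For the inequality, the Cauchy--Schwarz inequality gives $|Y|^2=|\av{w(z-Z\mathbf 1)}|^2\le(1-R^2)\|w\|^2$. By \eqref{C-2},
\[
\|\dot q\|^2+\|\dot r\|^2=\|\dot W\|^2=R^2\|w\|^2+|Y|^2\le\|w\|^2. \qedhere
\]
\end{proof}

\begin{proposition}\label{P-energy}
Let $\cV=0$ and $\beta\coloneqq2\sin^2\alpha$. The functional
\[
\cL\coloneqq\frac{(1-\beta)m}2\|w\|^2-\beta m\av{wf}-U
\]
satisfies
\begin{equation}\label{C-3}
\dot\cL\le-\frac12\big(1-4\sin^2\alpha-4m^2\sin^4\alpha\big)\|w\|^2.
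\end{equation}
Under $(\mathcal F_2)$, every chain transitive set is either contained in $\cE_0$ or equal to some $\{E_\cA\}$.
\end{proposition}
\begin{proof}
From \eqref{B-3} and $\av{w\dot f}=-\av{w\dot r}$, we have
\[
\frac d{dt}\frac m2\|w\|^2=-\|w\|^2+\av{wf},\qquad
\frac d{dt}m\av{wf}=\|f\|^2-\av{wf}-m\av{w\dot r}.
\]
Combining these with the identity in \eqref{C-1}, we find
\[
\dot\cL=-(1-\beta)\|w\|^2-\beta\|f\|^2+2\av{f\dot q}\sin\alpha+\beta m\av{w\dot r}.
\]
By Young's inequality,
\[
2\av{f\dot q}\sin\alpha\le\beta\|f\|^2+\frac12\|\dot q\|^2,\qquad
\beta m\av{w\dot r}\le\frac{\beta^2m^2}2\|w\|^2+\frac12\|\dot r\|^2.
\]
The inequality in \eqref{C-1} now gives $\dot\cL\le-\frac12(1-2\beta-\beta^2m^2)\|w\|^2$, which is \eqref{C-3}.

Assume $(\mathcal F_2)$. If $\cL(\Phi_1x)=\cL(x)$, then $w=0$ for $t\in[0,1]$, so $x$ is an equilibrium. Since $\cL=0$ on $\cE_0$, Lemma \ref{L-eq} shows that $\cL$ takes finitely many values on the equilibria. By Lemma \ref{L-chain}(1), $\cL$ is constant on any chain transitive set, and that set consists of equilibria. The conclusion follows from connectedness.
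\end{proof}

\section{A Watanabe--Strogatz theory for small inertia}\label{sec:4}
In this section, we take $\cV=0$ and treat framework $(\mathcal F_1)$. Our goal is the following statement, in which the lag is not assumed small.

\begin{proposition}\label{P-over}
Let $\cV=0$, $0<m\le1/4$ and $|\alpha|<\pi/2$. Then every chain transitive set is either contained in $\cE_0$ or equal to some $\{E_\cA\}$.
\end{proposition}

Throughout the section, $0<m\le1/4$ and $\Lambda\subset\cX$ is a compact invariant set.

\subsection{An exact law for pairs of oscillators}
Fix $i,j$ and put $\psi=\theta_i-\theta_j$. Since $W_i=W_je^{\ii\psi}$, the number $b\coloneqq\re(W_je^{\ii\psi/2})\in[-1,1]$ satisfies
\begin{equation}\label{D-1}
m\ddot\psi+\dot\psi=r_j-r_i=-2b\sin\frac\psi2,\qquad q_i+q_j=2b\cos\frac\psi2.
\end{equation}
The role of the value $1/4$ in preventing collisions is well known; compare \cite{B-M,CDHR1}. We need the following form of this fact.

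\begin{lemma}\label{L-cone}
For any $\alpha\in\bbr$, we have $|w_i-w_j|\le2|z_i-z_j|$ on $\Lambda$. The partition into clusters is constant along each orbit in $\Lambda$.
\end{lemma}
\begin{proof}
Put $u=|\sin(\psi/2)|=\frac12|z_i-z_j|$ and $g=\dot\psi-4u$. The function $g$ is locally Lipschitz, and $|\dot u|\le\frac12|\dot\psi|$ almost everywhere. Where $g>0$ we have $\dot\psi>0$, so \eqref{D-1} and $m\le1/4$ give
\[
m\dot g\le-\dot\psi+2u+2m\dot\psi\le-\tfrac12g\quad\text{a.e.}
\]
If $g$ were positive at some time, it would grow exponentially as $t\to-\infty$. This is impossible on $\Lambda$. Hence $g\le0$, and exchanging $i$ and $j$ gives the inequality. If $z_i=z_j$ at one time, then $\dot\psi=0$ at that time, and $\psi$ is constant by uniqueness in \eqref{D-1}.
\end{proof}

For $z_i\ne z_j$, we define
\[
\lambda_{ij}\coloneqq\frac d{dt}\log|z_i-z_j|=\frac{\dot\psi}2\cot\frac\psi2,\quad
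v_{ij}\coloneqq\frac{|w_i-w_j|}{|z_i-z_j|},\quad
a_{ij}\coloneqq|z_i-z_j|^2e^{2m\lambda_{ij}}.
\]
For $z_i=z_j$, we set $a_{ij}\coloneqq0$. Lemma \ref{L-cone} gives $|\lambda_{ij}|\le2$, so $a_{ij}$ is continuous on $\Lambda$.

\begin{lemma}\label{L-pair}
For any $\alpha\in\bbr$, along an orbit in $\Lambda$ with $z_i\ne z_j$,
\begin{equation}\label{D-2}
\frac d{dt}\log a_{ij}=-(q_i+q_j)-2mv_{ij}^2.
\end{equation}
\end{lemma}
\begin{proof}
We have $\dot\lambda_{ij}=\frac12\ddot\psi\cot\frac\psi2-v_{ij}^2$. By \eqref{D-1},
\[
2\lambda_{ij}+2m\dot\lambda_{ij}=(\dot\psi+m\ddot\psi)\cot\frac\psi2-2mv_{ij}^2=-2b\cos\frac\psi2-2mv_{ij}^2. \qedhere
\]
\end{proof}

For $m=0$, identity \eqref{D-2} expresses the conservation of cross-ratios on which the theory of \cite{W-S} rests. With inertia the cross-ratios drift, but the new term has the same sign for every pair.

\subsection{Formation of a majority cluster}
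Let $\mathcal B$ be the set of doubly stochastic $N\times N$ matrices. If $P\in\mathcal B$ vanishes on all pairs $(i,j)$ lying in a common cluster, then \eqref{D-2} and \eqref{B-1} give
\begin{equation}\label{D-3}
\frac d{dt}\,\frac1N\sum_{P_{ij}>0}P_{ij}\log a_{ij}=-2R^2\cos\alpha-\frac{2m}N\sum_{P_{ij}>0}P_{ij}v_{ij}^2.
\end{equation}
These functions vary along $\cE_0$, so Lemma \ref{L-chain}(1) does not apply to them. We remedy this by optimizing over $P$ with an entropy term. The result is a normalized capacity of the matrix $(a_{ij})$, in the sense of \cite{L-S-W,Gu}:
\[
\cK\coloneqq\max_{P\in\mathcal B}\ \prod_{P_{ij}>0}\Big(\frac{a_{ij}}{2NP_{ij}}\Big)^{P_{ij}/N}.
\]

\begin{lemma}\label{L-cap}
The functional $\cK:\Lambda\to[0,\infty)$ is continuous and has the following properties.
\begin{enumerate}
\item $\cK(\Phi_tx)\le\cK(x)\exp\big(-2\cos\alpha\int_0^tR^2\big)$ for $t\ge0$.
\item $\cK=1$ on $\Lambda\cap\cE_0$.
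\item If $x$ has no majority cluster, then some $P\in\mathcal B$ vanishes within the clusters of $x$ and has a connected graph $\{(i,j):P_{ij}>0\}$. In particular, $\cK(x)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product is jointly upper semicontinuous in $(a,P)$, because $(C/p)^{p/N}\to1$ as $p\to0+$. So the maximum is attained and is upper semicontinuous in $a$. For fixed $P$ the product is continuous in $a$, so the maximum is also lower semicontinuous.

\noindent(1) For each $P$, the product either vanishes along the whole orbit or is governed by \eqref{D-3}. We then take the maximum over $P$.

\noindent(2) On $\cE_0$ we have $a_{ij}=|z_i-z_j|^2$ and $\sum_ja_{ij}=2N$. The weights $P_{ij}/N$ add up to $1$, so the weighted AM--GM inequality bounds the product by $\sum_{i,j}a_{ij}/(2N^2)=1$. Equality holds for $P_{ij}=a_{ij}/(2N)$, which is doubly stochastic.

\noindent(3) No cluster size exceeds the sum of the others. Hence the cluster sizes are the side lengths of a closed, possibly degenerate, planar polygon. In other words, there are unit complex numbers $z_i'$, constant on each cluster, with $\av{z'}=0$. Take $P_{ij}=|z_i'-z_j'|^2/(2N)$. Its graph is complete multipartite with at least two parts, hence connected.
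\end{proof}

\subsection{Dynamics in the presence of a majority cluster}
Suppose that a point of $\Lambda$ has a majority cluster $\cA\ne[N]$. We use the subscript $*$ for any member of $\cA$, and put
\[
s\coloneqq\frac{2|\cA|}N-1\in(0,1),\qquad \psi_j\coloneqq\theta_j-\theta_*\in(0,2\pi)\quad(j\notin\cA).
\]
By Lemma \ref{L-cone}, the angles $\psi_j$ stay in $(0,2\pi)$ for all time. We define
\[
H\coloneqq\frac1N\sum_{j\notin\cA}\log a_{j*},\qquad G\coloneqq\frac1N\sum_{j\notin\cA}(\psi_j+m\dot\psi_j).
\]
From \eqref{D-2}, \eqref{D-1} and \eqref{B-1}, we obtain
\begin{equation}\label{D-4}
\dot H=sq_*-R^2\cos\alpha-\frac{2m}N\sum_{j\notin\cA}v_{j*}^2,\qquad \dot G=r_*-R^2\sin\alpha.
\end{equation}
Moreover,
\[
e^{-\ii\alpha}W_*=\frac{1+s}2+\frac1N\sum_{j\notin\cA}e^{-\ii\psi_j}
\]
lies in the closed disc with center $\frac{1+s}2$ and radius $\frac{1-s}2$. Hence $R\ge s$ and
\begin{equation}\label{D-5}
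\Xi\coloneqq(1+s)(q_*\cos\alpha+r_*\sin\alpha)-R^2-s\ge0.
\end{equation}
The combination of $H$ and $G$ in the next lemma resembles a constant of motion of the first-order model found in \cite{H-K-P-R}. Here the coefficients depend on the size of the cluster.

\begin{lemma}\label{L-maj}
Along such an orbit,
\[
\frac d{dt}\big(H\cos\alpha-sG\sin\alpha\big)\le-\frac{2m\cos\alpha}N\sum_{j\notin\cA}v_{j*}^2.
\]
\end{lemma}
\begin{proof}
By \eqref{D-4}, the left-hand side minus the right-hand side equals
\[
\Gamma\coloneqq s(q_*\cos\alpha-r_*\sin\alpha)-R^2(\cos^2\alpha-s\sin^2\alpha).
\]
We add a multiple of \eqref{D-5} and use $R^2=|W_*|^2$ to complete the square:
\begin{align*}
(1-s)\Gamma+s\,\Xi&=-R^2(\cos^2\alpha+s^2\sin^2\alpha)+2s(q_*\cos\alpha+sr_*\sin\alpha)-s^2\\
&=-\big|(\cos\alpha-\ii s\sin\alpha)W_*-s\big|^2.
\end{align*}
Since $\Xi\ge0$ and $0<s<1$, it follows that $\Gamma\le0$.
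\end{proof}

\subsection{Proof of Proposition \ref{P-over}}
Let $\Lambda$ be chain transitive.

\smallskip
\noindent$\bullet$ Step A (Incoherence or a majority cluster): The functional $\cK$ is nonincreasing by Lemma \ref{L-cap}(1). Suppose that $\cK(\Phi_1x)=\cK(x)>0$. Then $R=0$ for $t\in[0,1]$, and by analyticity for all $t$. So $f\equiv0$ and $w(t)=e^{-t/m}w(0)$. Boundedness as $t\to-\infty$ forces $w=0$. Thus $x\in\cE_0$ and $\cK(x)=1$.

Lemma \ref{L-chain}(1) now shows that $\cK$ is constant on $\Lambda$. If the constant is positive, then $\Lambda\subset\cE_0$ by the previous paragraph, and we are done. If it is zero, then every point of $\Lambda$ has a majority cluster by Lemma \ref{L-cap}(3).

\smallskip
\noindent$\bullet$ Step B (The remaining oscillators): In the latter case, let $k>N/2$ be the smallest size of a majority cluster on $\Lambda$. If $k=N$, then $\Lambda=\{E_{[N]}\}$ by Lemma \ref{L-cone}. Otherwise, we define on $\Lambda$
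\[
\cM\coloneqq
\begin{cases}
\exp(H\cos\alpha-sG\sin\alpha)&\text{if the majority cluster has size }k,\\
0&\text{if it is larger}.
\end{cases}
\]
We check that $\cM$ is continuous. Let $x_n\to x$ in $\Lambda$. Passing to a subsequence, we may assume that all $x_n$ have the same majority cluster $\cA$. The majority cluster of $x$ then contains $\cA$. If it equals $\cA$, or if $|\cA|>k$, then $\cM(x_n)\to\cM(x)$ is clear. Otherwise $a_{j*}(x_n)\to0$ for some $j\notin\cA$, while $G$ and all $a_{l*}$ remain bounded. Since $\cos\alpha>0$, we get $\cM(x_n)\to0=\cM(x)$.

By Lemmas \ref{L-cone} and \ref{L-maj}, $\cM$ is nonincreasing along orbits. If $\cM(\Phi_1x)=\cM(x)>0$, then $w_j=w_*$ for all $j$ and all $t\in[0,1]$. So $x$ is an equilibrium with $R\ge s>0$, and there are finitely many of these. By Lemma \ref{L-chain}(1), $\cM$ is constant on $\Lambda$, and the constant is positive by the choice of $k$. Hence $\Lambda$ consists of points $E_\cA$. Being connected, it is a single point. \qed

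\subsection{The borderline lag}
For $|\alpha|=\pi/2$ and $m=0$, the system is completely integrable, and for $N\ge3$ the phase differences of a generic solution oscillate periodically forever \cite{W-S,C-E-M}. The identities above show that inertia acts here as a singular perturbation of the long-time dynamics. This by-product is not used later.

\begin{proposition}\label{P-border}
Let $\cV=0$, $|\alpha|=\pi/2$ and $0<m\le1/4$. Then every solution satisfies
\[
\lim_{T\to\infty}\frac1T\int_0^T\|w(t)\|^2\,dt=0.
\]
\end{proposition}
\begin{proof}
By reflection, we may take $\alpha=\pi/2$. Let $\Lambda$ be the $\omega$-limit set of the solution, and let $x\in\Lambda$ be recurrent. We claim that $w=0$ at $x$.

If $x$ has no majority cluster, take $P$ from Lemma \ref{L-cap}(3). The function in \eqref{D-3} is nonincreasing along the orbit and continuous at $x$, so it is constant by recurrence. Thus $w_i=w_j$ whenever $P_{ij}>0$, and $w=0$ by connectedness of the graph.

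If $x$ has a majority cluster $\cA\ne[N]$, then \eqref{D-4} and \eqref{D-5} give $\dot G=r_*-R^2\ge s(1-r_*)>0$, which contradicts recurrence. If $\cA=[N]$, then $w=0$ by Lemma \ref{L-cone}. This proves the claim.

Every weak limit of the time-averaged distributions of the solution is an invariant probability measure on $\Lambda$. By Poincar\'e's recurrence theorem it is carried by $\{w=0\}$, and the assertion follows.
\end{proof}

\section{Escape from incoherence}\label{sec:5}
In this section, $m>0$ and $\cV$ are arbitrary, and $|\alpha|<\pi/2$. For the first-order model without lag, Ha and Ryoo \cite{H-R} used the fact that volume expands where $NR^2<1$. The inertial flow contracts volume everywhere, so we work instead on slices of constant initial velocity. The injectivity required for this comes from a variant of the Sturm comparison in \cite[Proposition 5.2]{CDHR2}.

\begin{proposition}\label{P-escape}
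Set $\displaystyle\eta\coloneqq\frac{\cos\alpha}{64N(1+m)}$. For almost every initial datum,
\[
\limsup_{t\to\infty}R(t)\ge\eta.
\]
\end{proposition}
\begin{proof}
Let $\mathcal T\subset\bbt^N\times\bbr^N$ be the closed set of initial data for which $R(t)\le\eta$ for all $t\ge0$. Any exceptional solution enters $\mathcal T$ at some integer time, so it suffices to show that $\mathcal T$ is null. By Fubini's theorem, we may fix $\Omega^0$ and consider the slice $\mathcal S=\{\Theta^0:(\Theta^0,\Omega^0)\in\mathcal T\}$.

\smallskip
\noindent$\bullet$ Step A (One-sided bounds on the force): Let $\Theta,\Theta'\in\bbr^N$ satisfy $R,R'\le\eta$, where primes refer to $\Theta'$. Put $\xi=\Theta-\Theta'$ and $d=Z-Z'$. We claim that
\begin{equation}\label{E-1}
\av{\xi(r'-r)}\ge-2\eta\|\xi\|^2.
\end{equation}
Indeed,
\[
r_i'-r_i=\im\big(e^{-\ii\alpha}d\,\overline{z_i}\big)+\im\big(e^{-\ii\alpha}Z'\,\overline{(z_i-z_i')}\big).
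\]
The second term has modulus at most $\eta|\xi_i|$. Also $d=\av{z(1-e^{-\ii\xi})}=\ii\av{\xi z}+d_1$ with $|d_1|\le\frac12\|\xi\|^2$, and $|d|\le2\eta$. So the first term contributes
\[
\im\big(e^{-\ii\alpha}d\,\overline{\av{\xi z}}\big)=\re\big(e^{-\ii\alpha}d\,\overline{(d-d_1)}\big)\ge|d|^2\cos\alpha-\eta\|\xi\|^2,
\]
and \eqref{E-1} follows. Similarly, if $R\le\eta$, then \eqref{B-2} gives for every $\xi\in\bbr^N$
\begin{equation}\label{E-2}
\av{\xi J\xi}=|\av{\xi z}|^2\cos\alpha-\av{q\xi^2}\ge-\eta\|\xi\|^2,\qquad \|J\xi\|\le2\|\xi\|.
\end{equation}

\smallskip
\noindent$\bullet$ Step B (Injectivity): Suppose that a curve $\xi(t)\in\bbr^N$ satisfies
\[
\av{\xi(m\ddot\xi+\dot\xi)}\ge-2\eta\|\xi\|^2,\qquad \xi(0)\ne0,\qquad \dot\xi(0)=0.
\]
As long as $y=\|\xi\|$ is positive, the Cauchy--Schwarz inequality gives $y\ddot y\ge\av{\xi\ddot\xi}$. Hence $\varrho=\dot y/y$ obeys
\[
m(\dot\varrho+\varrho^2)+\varrho\ge-2\eta,\qquad \varrho(0)=0.
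\]
At a time when $\varrho=-4\eta$, we would have $m\dot\varrho\ge2\eta(1-8m\eta)>0$. So $\varrho$ never reaches $-4\eta$, and
\begin{equation}\label{E-3}
\av{\xi\dot\xi}\ge-4\eta\|\xi\|^2,\qquad \|\xi(t)\|\ge e^{-4\eta(t-t')}\|\xi(t')\|>0,\qquad t\ge t'\ge0.
\end{equation}
By \eqref{E-1}, this applies to the difference of any lifts of two solutions starting from distinct points of $\mathcal S$. Therefore, for each $t\ge0$, the map $\Theta^0\mapsto\Theta(t)\in\bbt^N$ is injective on $\mathcal S$.

\smallskip
\noindent$\bullet$ Step C (Growth of the Jacobian): For $\Theta^0\in\mathcal S$, let $X(t)=\partial\Theta(t)/\partial\Theta^0$. Then
\[
m\ddot X+\dot X=JX,\qquad X(0)=I,\qquad \dot X(0)=0.
\]
By \eqref{E-2}, the bounds \eqref{E-3} hold for $\xi(t)=X(t)\xi^0$ with any $\xi^0\ne0$. In particular, $X(t)$ is invertible. Duhamel's principle gives
\[
\|\dot\xi(t)\|\le\frac2m\int_0^te^{-(t-t')/m}\|\xi(t')\|\,dt'\le\frac{2\|\xi(t)\|}{1-4m\eta}\le4\|\xi(t)\|.
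\]
So the symmetric part of $B\coloneqq\dot XX^{-1}$ has eigenvalues $b_1,\dots,b_N\in[-4\eta,4]$. On this interval $b^2\le4b+32\eta$, and hence
\[
\tr(B^2)\le\sum_kb_k^2\le4\tr B+32N\eta.
\]
We take the trace of the Riccati equation $m(\dot B+B^2)+B=J$. By \eqref{B-2}, the function $\tau\coloneqq\tr B=\frac d{dt}\log\det X$ satisfies $\tau(0)=0$ and
\[
m\dot\tau+(1+4m)\tau\ge(1-N\eta^2)\cos\alpha-32mN\eta\ge\tfrac14\cos\alpha.
\]
Thus $\det X(t)\to\infty$ uniformly on $\mathcal S$. On the other hand, Step B and the change of variables formula give $\int_{\mathcal S}\det X(t)\,d\Theta^0\le(2\pi)^N$ for all $t\ge0$. Hence $\mathcal S$ is null.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{sec:6}
In this section, we combine the preceding results, starting with identical frequencies.

\subsection{Proof of Theorem \ref{T2}}
The $\omega$-limit set of any orbit in $\cX$ is chain transitive. By Proposition \ref{P-energy} or Proposition \ref{P-over}, it equals $\{E_{[N]}\}$, equals $\{E_\cA\}$ with $\cA\ne[N]$, or lies in $\cE_0$. These are the three alternatives, and $w(t)\to0$ in each of them. In the second case, the orbit lies on one of finitely many stable manifolds, which have positive codimension by Lemma \ref{L-eq}. The third case occurs only on a null set by Proposition \ref{P-escape}. \qed

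\subsection{Proof of Theorem \ref{T1}(1)}
Assume $(\mathcal F_1)$ or $(\mathcal F_2)$.

\smallskip
\noindent$\bullet$ Step A (Choice of neighborhoods): We apply the stable manifold theorem with parameters to the hyperbolic equilibria $E_\cA$. It gives open neighborhoods $\mathcal U_\cA$ of $E_\cA$ with the following property for all small $\cV$. The set $\mathcal U_\cA$ contains exactly one equilibrium $E_\cA^\cV$, this equilibrium is hyperbolic with the same unstable dimension as $E_\cA$, and every forward orbit that stays in $\mathcal U_\cA$ converges to it exponentially. We also put $\mathcal U_0=\{R<\eta\}\supset\cE_0$, with $\eta$ from Proposition \ref{P-escape}.

\smallskip
\noindent$\bullet$ Step B (Location of limit sets): We claim that there is $\delta>0$ such that, if $\cD(\cV)<\delta$, every $\omega$-limit set is contained in one of the sets $\mathcal U_0$, $\mathcal U_\cA$. If not, there are $\cV^n\to0$ and corresponding $\omega$-limit sets $\Lambda_n$, none of which is contained in one of these open sets. The $\Lambda_n$ lie in a fixed compact set, so a subsequence converges in the Hausdorff distance to a compact set $\Lambda$. By Lemma \ref{L-chain}(2), $\Lambda$ is chain transitive for $\cV=0$. By Proposition \ref{P-energy} or \ref{P-over}, it is contained in one of the open sets. The same then holds for $\Lambda_n$ with $n$ large along the subsequence, a contradiction.

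\smallskip
\noindent$\bullet$ Step C (Conclusion): Let $\cD(\cV)<\delta$. The orbits whose $\omega$-limit set lies in $\mathcal U_0$ form a null set by Proposition \ref{P-escape}. Those whose $\omega$-limit set lies in $\mathcal U_\cA$ with $\cA\ne[N]$ belong to a stable manifold of positive codimension. So almost every orbit converges exponentially to $E_{[N]}^\cV$. By \eqref{B-3}, all frequencies then converge exponentially to $-(R^\infty)^2\sin\alpha$.

Finally, let $\Theta^\infty$ be the representative of $E_{[N]}^\cV$ near $0$ with $\av{\Theta^\infty}=0$. It solves $\cV+f(\Theta^\infty)=0$, and the derivative of $f$ at $0$ is $-\cos\alpha$ times the identity on $\mathbf 1^\perp$. Hence $\Theta^\infty=\cV/\cos\alpha+O(\cD(\cV)^2)$. Since $R=1-\frac12\Var(\Theta)+O(\cD(\Theta)^4)$ near $0$, undoing the normalization gives \eqref{A-3}. \qed

\subsection{Proof of Theorem \ref{T1}(2)}
By reflection, we may assume $\alpha>0$. We first take $\cV=0$.

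\smallskip
\noindent$\bullet$ Step A (A running pendulum): Consider
\begin{equation}\label{F-1}
m\ddot\psi+\dot\psi=\sin\alpha-\sin(\psi+\alpha),
\end{equation}
and put $h=\frac m2\dot\psi^2-1-\cos(\psi+\alpha)$. In the region $h>0$, $\dot\psi>0$, the orbits solve
\[
\frac{dh}{d\psi}=\sin\alpha-\sqrt{\frac2m\big(h+1+\cos(\psi+\alpha)\big)}.
\]
Since $m\sin^2\alpha>4$, the right-hand side is positive for all $\psi$ at some small $h=h_0>0$. It is negative for all $\psi$ at some large $h=h_1$. So the period map sends $[h_0,h_1]$ into itself and has a fixed point. This is a periodic orbit of \eqref{F-1} on the cylinder with $\dot\psi>0$. The planar vector field has divergence $-1/m$, so the nontrivial Floquet multiplier of this orbit lies in $(0,1)$.

\smallskip
\noindent$\bullet$ Step B (A solitary oscillator): Consider the invariant cylinder in $\cX$ on which the first $N-1$ oscillators have equal phases and equal frequencies. There, $\psi=\theta_N-\theta_1$ solves
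\[
m\ddot\psi+\dot\psi=\Big(1-\frac2N\Big)(1-\cos\psi)\sin\alpha-\cos\alpha\sin\psi.
\]
This equation tends to \eqref{F-1} in $C^1$ as $N\to\infty$. For large $N$, it therefore has a linearly stable periodic orbit with $\dot\psi>0$.

\smallskip
\noindent$\bullet$ Step C (Transverse stability): The perturbations with zero sum supported on $[N-1]$ form a complement to the cylinder. By \eqref{B-2}, they are invariant under the linearized flow and satisfy
\[
m\ddot\xi+\dot\xi+q_1(t)\xi=0,\qquad |q_1(t)-\cos\alpha|\le\frac2N.
\]
The equation with constant coefficient $\cos\alpha>0$ is exponentially stable, and this survives uniformly small changes of the coefficient. So for large $N$, all nontrivial Floquet multipliers of the periodic orbit in $\cX$ lie inside the unit circle. The orbit then persists for small $\cV$ and has an open basin of attraction. Along it, $\theta_N-\theta_1$ gains $2\pi$ in each period. \qed

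\begin{remark}\label{R-tri}
The assumption $m\kappa\sin^2\alpha>4$ was used only to produce a running periodic solution of \eqref{F-1}. By the classical theory of the damped pendulum \cite{Tr}, such a solution exists exactly when $|\sin\alpha|$ exceeds Tricomi's threshold $T(m\kappa)$, and $T(\mu)\sim4/(\pi\sqrt\mu)$ as $\mu\to\infty$ \cite[Section 4.6]{G-H}. Comparing with $(\mathcal F_2)$, we see that as $m\kappa\to\infty$, almost global synchronization for all $N$ is first lost at a lag $\alpha_c>0$ satisfying
\[
\frac1{\sqrt2}-o(1)\le\alpha_c\sqrt{m\kappa}\le\frac4\pi+o(1).
\]
\end{remark}

\section{Concluding remarks}\label{sec:7}
We have shown that the single quantity $m\kappa\sin^2\alpha$ decides, up to a universal factor, whether nearly identical oscillators with inertia and frustration synchronize almost globally for every $N$. No comparison with the first-order model was needed. Two matters are not settled here.

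\subsection{The exact threshold}
Our results leave a gap between the frameworks $(\mathcal F_1)$, $(\mathcal F_2)$ and the region of Remark \ref{R-tri}. It is natural to ask whether the solitary state is the first obstruction to synchronization.

\begin{question}
Suppose that $|\alpha|<\pi/2$ and that the pendulum \eqref{F-1} has no running periodic solution. Does the conclusion of Theorem \ref{T2} hold for every $N$?
\end{question}

\subsection{The admissible spread of frequencies}
The Lyapunov functionals of Sections \ref{sec:3} and \ref{sec:4} and the bound of Proposition \ref{P-escape} are explicit, but the number $\delta$ in Theorem \ref{T1} is not. An effective value for $\alpha\neq0$ would require a quantitative form of Step B in the proof of Theorem \ref{T1}(1).

\appendix
\section{Proof of Lemma \ref{L-chain}}\label{app}
\noindent(1) Let $S$ be the finite set of values in the hypothesis. Suppose that $c=V(x)\notin S$ for some $x\in\Lambda$. Then $\Phi_1$ maps the compact set $\{V\le c\}$ into $\{V<c\}$, and hence into $\{V\le c-2\gamma\}$ for some $\gamma>0$. By monotonicity, the same holds for $\Phi_t$ with $t\ge1$. By uniform continuity of $V$, if $\varepsilon$ is small, then every $(\varepsilon,1)$-chain starting at $x$ stays in $\{V\le c-\gamma\}$ from its first step on. It cannot return to $x$, a contradiction. Thus $V(\Lambda)\subset S$, and $V$ is constant because $\Lambda$ is connected.

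\smallskip
\noindent(2) The flows converge uniformly on compact subsets of $\bbr\times\cX$, so $\Lambda$ is invariant. Let $x,y\in\Lambda$ and $\varepsilon,T>0$. Join the points of $\Lambda_n$ nearest to $x$ and $y$ by an $(\varepsilon/2,T)$-chain in $\Lambda_n$. After subdividing long steps, all its times lie in $[T,2T]$. Replace its endpoints by $x$ and $y$, and each other point by a nearest point of $\Lambda$. For large $n$, the result is an $(\varepsilon,T)$-chain in $\Lambda$ for the limiting flow. \qed

\end{document}
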